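\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Residual mass for the Sinh-Gordon equation]{A short construction of blow up solutions with residual mass for the Sinh-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ao, Jevnikar and Yang proved that the mean field Sinh-Gordon equation in a planar domain has solutions which blow up, partially or asymmetrically, and keep a residual mass. We obtain both of their theorems from one short construction, whose unknowns are the rescaled densities of the bubbles. Up to a small error, the linearized problem is then a fixed invertible operator plus a nilpotent multiple of $\log\lambda$, and it is inverted by a formula. No expansion of the energy is needed, because the gradient of the reduced energy is exactly a Pohozaev integral.
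\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $\rho^\pm>0$. The subject of this paper is the Sinh-Gordon problem
\begin{equation}\label{sg}
\begin{cases}
\Delta u+\rho^+\dfrac{e^u}{\int_\Omega e^u}-\rho^-\dfrac{e^{-u}}{\int_\Omega e^{-u}}=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
It describes statistical equilibria of point vortices of two signs \cite{JM,On}, and it also appears in the theory of surfaces of constant mean curvature \cite{We}.

Along a blowing up sequence with bounded parameters, each of the densities $\rho^\pm e^{\pm u}/\int_\Omega e^{\pm u}$ converges, up to a subsequence, to finitely many Dirac masses plus a residual $r_\pm\in L^1(\Omega)$. At a blow up point the two local masses are $4\pi k(k-1)$ and $4\pi k(k+1)$, in some order, for an integer $k\ge1$; see \cite{JWY,JWYZ,OS}. For the Liouville equation, blow up forces the residual to vanish \cite{BM}. Ao, Jevnikar and Yang \cite{AJY} showed by two existence theorems that this fails for \eqref{sg}. Our purpose is to give a much shorter proof of these theorems.

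\subsection{Partial blow up}
Write $G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+H(x,y)$ for the Dirichlet Green function of $\Omega$. For $\bxi=(\xi_1,\dots,\xi_k)\in\Omega^k$ and $\rho_0>0$, the residual part of the solutions is governed by
\begin{equation}\label{z}
\Delta z+\rho_0\frac{he^z}{\int_\Omega he^z}=0\ \text{ in }\Omega,\qquad z=0\ \text{ on }\partial\Omega,\qquad h:=e^{-8\pi\sum_{i=1}^kG(\cdot,\xi_i)}.
\end{equation}
The following result is needed already to state the theorems. Apart from standard elliptic theory, it is the only result that we use without proof.

\begin{theoremA}[Bartolucci--Lin \cite{BL}]
Let $\Omega$ be simply connected and $\rho_0\in(0,8\pi)$. For every $\bxi\in\Omega^k$, problem \eqref{z} has exactly one solution $z=z(\cdot,\bxi)$. It is non-degenerate, that is, $\psi=0$ is the only solution in $H^1_0(\Omega)$ of
\begin{equation}\label{zlin}
-\Delta\psi=\rho_0\frac{he^z}{\int_\Omega he^z}\Big(\psi-\frac{\int_\Omega he^z\psi}{\int_\Omega he^z}\Big).
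\end{equation}
\end{theoremA}

By the implicit function theorem, $\bxi\mapsto z(\cdot,\bxi)\in C^1(\overline\Omega)$ is then of class $C^1$. Take $\rho_0=\rho^+$, and let $\mathcal F_k\Omega\subset\Omega^k$ be the set of $k$-tuples of distinct points. On it define
\begin{equation}\label{Lambda}
\Lambda(\bxi):=I_\bxi(z(\cdot,\bxi))-32\pi^2\sum_{i=1}^k\Big(H(\xi_i,\xi_i)+\sum_{j\ne i}G(\xi_i,\xi_j)\Big),
\end{equation}
where $I_\bxi(z):=\frac12\int_\Omega|\nabla z|^2-\rho^+\log\int_\Omega he^z$. A compact set $\mathcal K$ of critical points of $\Lambda$ is called \emph{$C^1$-stable} \cite{Li} if, for each neighborhood $\mathcal U$ of $\mathcal K$, all functions close enough to $\Lambda$ in $C^1(\mathcal U)$ have a critical point in $\mathcal U$.

\begin{theorem}[\cite{AJY}]\label{thmP}
Assume that $\Omega$ is simply connected, $\rho^+\in(0,8\pi)$, $k\ge1$, and that $\mathcal K\subset\mathcal F_k\Omega$ is a $C^1$-stable set of critical points of $\Lambda$. For all small $\lambda>0$ there is a solution $u_\lambda$ of \eqref{sg}, with parameters $(\rho^+,\rho^-_\lambda)$, such that as $\lambda\to0$:
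\begin{itemize}
\item[1.] $\rho^-_\lambda\to8\pi k$;
\item[2.] for some $\bxi(\lambda)\in\mathcal F_k\Omega$ and $\delta_i(\lambda)>0$ with $d(\bxi,\mathcal K)\to0$ and $\delta_i\to0$,
\[
u_\lambda-z(\cdot,\bxi)+\sum_{i=1}^k\Big(\log\frac1{(\delta_i^2+|x-\xi_i|^2)^2}+8\pi H(x,\xi_i)\Big)\to0
\]
in $H^1(\Omega)$ and uniformly.
\end{itemize}
\end{theorem}

In formula (1.5) of the arXiv version of \cite{AJY}, $I_\bxi$ is preceded by a factor $\frac12$. This is a misprint: the energy computation in Subsection 3.5 of that paper produces \eqref{Lambda}. Remark \ref{necessary} shows that solutions of the above form can concentrate only at critical points of \eqref{Lambda}.

\subsection{Asymmetric blow up}
A domain is \emph{$l$-symmetric} if it is invariant under the rotation by $2\pi/l$ about the origin. If $l$ is even, then $\Omega=-\Omega$, and a simply connected domain with this property contains the origin. Let now $z$ solve \eqref{z} with $\xi_1=\dots=\xi_k=0$, so that $h=e^{-8k\pi G(\cdot,0)}$.

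\begin{theorem}[\cite{AJY}]\label{thmA}
Assume that $\Omega$ is simply connected and $l$-symmetric with $l\ge2$ even. Let $k\ge1$, $\rho_0\in(0,8\pi)$ and $\rho^+=4\pi k(k-1)+\rho_0$. For all small $\lambda>0$ there is a solution $u_\lambda$ of \eqref{sg}, with parameters $(\rho^+,\rho^-_\lambda)$, such that as $\lambda\to0$:
\begin{itemize}
\item[1.] $\rho^-_\lambda\to4\pi k(k+1)$;
\item[2.] for $\alpha_i=4i-2$ and some positive $\delta_i(\lambda)\to0$,
\[
u_\lambda-z-\sum_{i=1}^k(-1)^{k+1-i}\Big(\log\frac1{(\delta_i^{\alpha_i}+|x|^{\alpha_i})^2}+4\pi\alpha_iH(x,0)\Big)\to0
\]
in $H^1(\Omega)$ and uniformly.
\end{itemize}
\end{theorem}

The statement in \cite{AJY} is for odd $k$, when the sign is $(-1)^i$. The parity of $k$ plays no role in our proof. In both theorems, simple connectivity and the bound $\rho_0<8\pi$ enter only through Theorem A.

\medskip

The proof in \cite{AJY} follows the method of D'Aprile, Pistoia and Ruiz \cite{DPR1,DPR2} for the Toda system. Each theorem has its own error estimates and its own a priori bound for the linearized operator. The bound is proved by contradiction, through a blow up analysis with two families of test functions. Theorem \ref{thmP} requires in addition two $C^1$ expansions of the energy. Recent constructions of towers, such as \cite{HZ}, still obtain the linear estimate in this way.

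We keep the approximate solutions of \cite{AJY}, whose tower is that of Grossi and Pistoia \cite{GP}, and replace the rest of the argument. We cut the nonlinearity into $k+1$ pieces, one for each bubble and one for the residual, and take the rescaled pieces as unknowns in a space independent of $\lambda$. One expansion of their potentials gives both the error and the linearization. The latter is close to $L+N\log\lambda$, where $L$ and $N$ do not depend on $\lambda$ and $N$ sees only the masses of the bubbles. The masses are determined from the innermost bubble outwards, and then the profiles from the residual inwards. This shows at once that $L$ is invertible and that $NL^{-1}N=0$, so that
\begin{equation}\label{inverse}
(L+N\log\lambda)^{-1}=L^{-1}-L^{-1}NL^{-1}\log\lambda .
\end{equation}
A single contraction then solves both problems up to Lagrange multipliers. These are removed by a Pohozaev identity in Theorem \ref{thmP}, and by parity in Theorem \ref{thmA}.

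Several of the ideas have a history. Splitting an equation into a system with one equation for each scale is the principle of inner--outer gluing, see e.g.\ \cite{DDMW}. Using the density as unknown, so that the logarithm becomes a term of finite rank, is the Birman--Schwinger device for planar Schr\"odinger operators \cite{AGHH,Si}. Liouville bubbles were perturbed in fixed weighted spaces in \cite{CI}. The Fourier analysis in Lemma \ref{ode} is that of \cite{BP,DEM}. Local Pohozaev identities locate blow up points in \cite{MW} and solve reduced problems in \cite{PWY}.

Section \ref{sec2} contains two elementary lemmas, and Section \ref{sec3} the construction common to both theorems. Theorems \ref{thmP} and \ref{thmA} are deduced in Sections \ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}

Let $X$ be the Banach space of measurable functions on $\R^2$ with finite norm $\|f\|:=\|(1+|y|)^3f\|_{L^\infty}$. We write $m(f)$ for the integral of $f$, and
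\[
\Gamma f(y):=-\frac1{2\pi}\int_{\R^2}\log|y-y'|\,f(y')\,dy',\qquad \G g(x):=\int_\Omega G(x,x')g(x')\,dx'.
\]

\begin{lemma}\label{pot}
Let $f\in X$ with $\|f\|\le1$. Then
\begin{equation}\label{pot1}
|\Gamma f(y)-\Gamma f(y_0)|\le C|y-y_0|^{1/2},\qquad \Big|\Gamma f(y)+\frac{m(f)}{2\pi}\log|y|\Big|\le C|y|^{-1/2},
\end{equation}
and in particular $|\Gamma f(y)|\le C\log(2+|y|)$. Moreover, uniformly for $x\in\Omega$, $\e\in(0,1)$ and $\xi$ in a compact subset of $\Omega$,
\begin{equation}\label{pot2}
\G\Big[\e^{-2}f\Big(\frac{\cdot-\xi}\e\Big)\Big](x)=\Gamma f\Big(\frac{x-\xi}\e\Big)+m(f)\Big(H(x,\xi)-\frac{\log\e}{2\pi}\Big)+O(\e^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\log(1+t)\le\sqrt t$, we have $|\log(a/b)|\le|a-b|^{1/2}(a^{-1/2}+b^{-1/2})$ for $a,b>0$. The choice $a=|y-y'|$, $b=|y_0-y'|$ gives the first bound. The choice $a=|y-y'|$, $b=|y|$ bounds the second quantity by
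\[
\int_{\R^2}\big(|y|^{-1/2}+|y-y'|^{-1/2}\big)(1+|y'|)^{-5/2}\,dy'\le C|y|^{-1/2};
\]
here the region $|y-y'|<|y|/2$ contributes at most $C|y|^{3/2}(1+|y|)^{-5/2}$. Finally, the remainder in \eqref{pot2} is harmonic in $\Omega$. On $\partial\Omega$, where $H(x,\xi)=\frac1{2\pi}\log|x-\xi|$, it is $O(\e^{1/2})$ by \eqref{pot1}.
\end{proof}

For an even integer $\alpha=2p\ge2$ and $d>0$, the bubble density
\[
V_{\alpha,d}(y):=\frac{2\alpha^2d^\alpha|y|^{\alpha-2}}{(d^\alpha+|y|^\alpha)^2}
\]
satisfies
\begin{equation}\label{bubble}
m(V_{\alpha,d})=4\pi\alpha,\qquad \Gamma V_{\alpha,d}=-2\log(d^\alpha+|y|^\alpha).
\end{equation}
Indeed, the two sides of the last identity have the same Laplacian, and their difference vanishes at infinity. Fix $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$, $\chi\not\equiv0$, and set in polar coordinates
\[
\zeta_\alpha(y):=\chi(|y|)\,(\cos p\theta,\sin p\theta).
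\]
Note that $\zeta_\alpha$ is orthogonal to all radial functions.

\begin{lemma}\label{ode}
Suppose that $f\in X$, $\kappa\in\R$ and $c\in\R^2$ satisfy
\[
f=V_{\alpha,d}\,(\Gamma f+\kappa)+c\cdot\zeta_\alpha,\qquad \int_{\R^2}\zeta_\alpha\,\Gamma f=0.
\]
Then $c=0$ and $m(f)=0$. If $\kappa=0$, then also $f=0$.
\end{lemma}

\begin{proof}
The function $\psi=\Gamma f+\kappa$ solves $\Delta\psi+V_{\alpha,d}\psi=-c\cdot\zeta_\alpha$. Let $\psi_n(t)$, with $t=\log(|y|/d)$, be its cosine or sine Fourier coefficient of order $n\ge0$. Then
\[
\psi_n''-n^2\psi_n+2p^2\sech^2(pt)\,\psi_n=
\begin{cases}0&\text{if }n\ne p,\\ -c'|y|^2\chi(|y|)&\text{if }n=p,\end{cases}
\]
where $c'$ is the corresponding component of $c$. Each $\psi_n$ is bounded as $t\to-\infty$. As $t\to+\infty$, \eqref{pot1} gives $\psi_n\to0$ for $n\ge1$, and $\psi_0=\kappa-\frac{m(f)}{2\pi}\log|y|+o(1)$.

The homogeneous equation has the solution $\omega_n=e^{nt}(n-p\tanh pt)$. By reduction of order, every solution bounded at $-\infty$ is a multiple of it. If $n\ne0,p$, then $\omega_n$ is unbounded at $+\infty$, so $\psi_n=0$. For $n=p$, multiply the equation by $\omega_p=p\sech pt>0$ and integrate. There are no boundary terms, since $\psi_p$ and $\psi_p''$, and hence $\psi_p'$, are bounded. We get $c'=0$. So $\psi_p$ is a multiple of $\omega_p$, and it vanishes by the orthogonality condition. Finally, $\psi_0$ is a multiple of $\tanh pt$. Therefore $m(f)=0$ and $\psi=\kappa\tanh pt$.
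\end{proof}

\section{The gluing construction}\label{sec3}

\subsection{Approximate solutions}
We treat two cases together. For $1\le i\le k$ we fix a center $\xi_i$, an exponent $\alpha_i$, a sign $\sigma_i$ and a scale $\e_i$ as follows.
\begin{itemize}
\item[(P)] \emph{Partial blow up.} Here $\bxi$ lies in a fixed compact subset of $\mathcal F_k\Omega$, $\rho_0=\rho^+$, and $\alpha_i=2$, $\sigma_i=-1$, $\e_i=\lambda^{1/2}$.
\item[(A)] \emph{Asymmetric blow up.} Here $\xi_i=0$, $\alpha_i=4i-2$, $\sigma_i=(-1)^{k+1-i}$ and $\e_i=\lambda^{(k+1-i)/\alpha_i}$.
\end{itemize}
Throughout, $\lambda$ is small, and all estimates are uniform in $\lambda$ and $\bxi$. The index $k+1$ stands for the residual, which is not rescaled: $\sigma_{k+1}=1$, $\e_{k+1}=1$, $\xi_{k+1}=0$. \emph{In any formula with index $i$, the variables $x$ and $y$ are related by $x=\xi_i+\e_iy$.}

We write $j\prec i$ when $j$ lies inside $i$. This means $j<i=k+1$ in case (P), and $j<i$ in case (A). If $j\prec i$, then $\e_j/\e_i$ is a positive power of $\lambda$.

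Next we assign a region $A_i$ to each index. In case (P), $A_{k+1}=\Omega$, and for $i\le k$ the set $A_i$ consists of the points of $\Omega$ closer to $\xi_i$ than to the other centers. In case (A),
\[
A_i=\{x\in\Omega:\ \e_{i-1}<|x|<\e_{i+1}\},
\]
where the lower bound is dropped if $i\le2$ and the upper bound is dropped if $i\ge k$. In both cases, \emph{the sets $A_i$ with a given sign $\sigma_i$ form a partition of $\Omega$}, up to a null set. We put $\one_i(y):=\one_{A_i}(x)$.

A vector of densities $f=(f_1,\dots,f_{k+1})\in Y:=X^k\times L^\infty(\Omega)$ has the potential
\[
Uf:=\sum_{j=1}^{k+1}\sigma_jU_jf_j,\qquad U_jf_j:=\G\Big[\e_j^{-2}f_j\Big(\frac{\cdot-\xi_j}{\e_j}\Big)\Big].
\]
By Lemma \ref{pot},
\begin{equation}\label{Ubound}
\|Uf\|_\infty\le C|\log\lambda|\,\|f\|.
\end{equation}
The remainders in the expansion of $Uf$ will be measured by
\[
\eta_i:=\e_k^{1/2}+\sum_{j\prec i}\Big(\frac{\e_j}{|x-\xi_j|}\Big)^{1/2}+\sum_{j\succ i}\Big(\frac{|x-\xi_i|}{\e_j}\Big)^{1/2}.
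\]

\begin{lemma}\label{expansion}
Let $f\in Y$ and $m_j=m(f_j)$. For $1\le i\le k+1$ and $x\in A_i$,
\[
\sigma_iUf(x)=\ell_if(y)+O(\eta_i\|f\|),
\]
where
\begin{align*}
\ell_if&:=\Gamma f_i+a_i(f)\log|y|+b_i(f)\log\lambda+\kappa_i(f)\qquad(i\le k),\\
\ell_{k+1}f&:=\G f_{k+1}+\sum_{j\le k}\sigma_jm_jG(\cdot,\xi_j).
\end{align*}
The linear forms $a_i,b_i,\kappa_i$ do not depend on $\lambda$. In case \textup{(P)} they are
\[
a_i=0,\qquad b_i=-\frac{m_i}{4\pi},\qquad \kappa_i=m_iH(\xi_i,\xi_i)+\sum_{j\le k,\ j\ne i}m_jG(\xi_i,\xi_j)-\G f_{k+1}(\xi_i),
\]
and in case \textup{(A)} they are
\begin{gather*}
a_i=-\frac{\sigma_i}{2\pi}\sum_{j<i}\sigma_jm_j,\qquad b_i=-\frac{\sigma_i}{2\pi}\sum_{j\le k}\sigma_jm_j\frac{\log\e_{\max(i,j)}}{\log\lambda},\\
\kappa_i=\sigma_i\Big(H(0,0)\sum_{j\le k}\sigma_jm_j+\sum_{i<j\le k}\sigma_j\Gamma f_j(0)+\G f_{k+1}(0)\Big).
\end{gather*}
\end{lemma}

\begin{proof}
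Let $\|f\|\le1$ and $j\le k$. By \eqref{pot2} and the second bound in \eqref{pot1},
\begin{equation}\label{far}
U_jf_j(x)=m_jG(x,\xi_j)+O\big((\e_j/|x-\xi_j|)^{1/2}\big)\quad\text{in }\Omega.
\end{equation}
This settles $i=k+1$. Let $i\le k$. We use \eqref{far} if $j\prec i$, and also if $\xi_j\ne\xi_i$, in which case $|x-\xi_j|\ge1/C$ on $A_i$. We use \eqref{pot2} if $j=i$. If $j\succ i$, we use \eqref{pot2} together with $\Gamma f_j(x/\e_j)=\Gamma f_j(0)+O((|x|/\e_j)^{1/2})$. It remains to replace $H(x,\xi_i)$, $\G f_{k+1}(x)$ and, for $\xi_j\ne\xi_i$, $G(x,\xi_j)$ by their values at $x=\xi_i$. This costs $O(|x-\xi_i|)$, which is $O(\eta_i)$ because $k+1\succ i$.
\end{proof}

With $z$ the solution of \eqref{z}, define $V=(V_1,\dots,V_{k+1})\in Y$ by
\[
V_i:=V_{\alpha_i,d_i}\quad(i\le k),\qquad V_{k+1}:=\mu_0he^z,\qquad \mu_0:=\frac{\rho_0}{\int_\Omega he^z},
\]
where the numbers $d_i$ are determined by
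\begin{equation}\label{d}
2\alpha_i^2d_i^{\alpha_i}=e^{\kappa_i(V)}\ \text{ if }\sigma_i=-1,\qquad 2\alpha_i^2d_i^{\alpha_i}=\mu_0e^{\kappa_i(V)}\ \text{ if }\sigma_i=1.
\end{equation}
Since $m(V_j)=4\pi\alpha_j$, the number $\kappa_i(V)$ involves $d_j$ only for $j>i$. So \eqref{d} defines $d_k,\dots,d_1$ in turn. They are independent of $\lambda$ and continuous in $\bxi$. The approximate solution is
\[
W:=UV.
\]
In case (A) we have $\sum_{j\le i}\sigma_i\sigma_j\alpha_j=2i$ and $\sum_{j\le k}\alpha_j=2k^2$. Hence, in both cases,
\begin{equation}\label{masses}
\sum_{\sigma_i=1}m(V_i)=\rho^+,\qquad \sum_{\sigma_i=-1}m(V_i)=\begin{cases}8\pi k&\text{in case (P)},\\4\pi k(k+1)&\text{in case (A)}.\end{cases}
\end{equation}

\subsection{Estimate of the error}
Put $\lambda_i=\lambda$ if $\sigma_i=-1$, and $\lambda_i=\mu_0$ if $\sigma_i=1$. The $i$-th rescaled piece of the nonlinearity at $W$ is
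\[
E_i(y):=\one_i(y)\,\e_i^2\lambda_i\,e^{\sigma_iW(x)}.
\]
Norms of $i$-th components are taken in $X$ if $i\le k$, and in $L^\infty(\Omega)$ if $i=k+1$.

\begin{lemma}\label{error}
There is $\tau>0$ such that, for $1\le i\le k+1$,
\begin{gather}
\|V_i\eta_i\|+\big\|(1-\one_i)(1+|\log|y||)V_i\big\|\le C\lambda^\tau,\label{tails}\\
\|E_i-V_i\|\le C\lambda^\tau.\label{err}
\end{gather}
\end{lemma}

\begin{proof}
For $i\le k$ we have $V_i=O(|y|^{-4})$ at infinity. If $j\prec i$, then $V_i$ vanishes at least to order four at $x=\xi_j$. Each term of $\eta_i$ is a positive power of $\lambda$ times $1$, $|y|^{1/2}$, or the inverse square root of the distance from $y$ to such a zero. Outside $A_i$, either $|y|$ is larger than a negative power of $\lambda$, or $i-1\prec i$ and $|y|\le\e_{i-1}/\e_i$. These facts give \eqref{tails}.

We claim that
\begin{equation}\label{exact}
\e_i^2\lambda_i\,e^{\ell_iV}=V_i .
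\end{equation}
For $i=k+1$ this holds because $\ell_{k+1}V=z+\log h$. For $i\le k$, by \eqref{bubble} and \eqref{d}, we must check that $a_i(V)=\alpha_i-2$, and that $\e_i^2\lambda^{b_i(V)}$ equals $\lambda^{-1}$ if $\sigma_i=-1$ and $1$ if $\sigma_i=1$. In case (P) this is clear, as $b_i(V)=-2$. In case (A), the identity $\sum_{j\le i}\sigma_i\sigma_j\alpha_j=2i$ gives $a_i(V)=2\alpha_i-4i=\alpha_i-2$. With $q=k+1-i$ it also gives
\[
\e_i^2\lambda^{b_i(V)}=\e_i^{2-4i}\,\lambda^{2[(q-1)-(q-2)+\cdots]}=\lambda^{-q+2\lfloor q/2\rfloor}.
\]
Since $\sigma_i=(-1)^q$, the claim follows.

By \eqref{exact} and Lemma \ref{expansion}, $E_i=V_ie^{O(\eta_i)}$ on $A_i$. Thus $|E_i-V_i|\le CV_i\eta_i$ wherever $\eta_i$ is bounded. This is so on all of $A_i$, except in the discs $|x-\xi_j|<\e_j$ with $j\prec i$, $\alpha_j=2$ and $\sigma_j=-\sigma_i$. In such a disc $\eta_j$ is bounded, so $\lambda_je^{\sigma_jW}\ge1/C$. As $\lambda_ie^{\sigma_iW}\cdot\lambda_je^{\sigma_jW}=\lambda\mu_0$, we get $E_i=O(\lambda)$ there. Also $|y|\le C$ and $V_i\le V_i\eta_i$ there. Outside $A_i$ we have $E_i=0$. Now \eqref{err} follows from \eqref{tails}, if we take $\tau\le1$.
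\end{proof}

\subsection{The linear operator}
Let $Z:=Y\times\R\times(\R^2)^k$, with elements $v=(f,s,c)$. Put $s_i=s$ if $\sigma_i=1$ and $s_i=0$ otherwise. Write $\zeta_i=\zeta_{\alpha_i}$, and read $c_{k+1}\cdot\zeta_{k+1}$ as $0$. Define $L_\lambda:Z\to Z$ by
\[
L_\lambda v:=\Big(\big(f_i-V_i(\ell_if+s_i)-c_i\cdot\zeta_i\big)_{i\le k+1},\ \ \sum_{\sigma_i=1}m(f_i),\ \ \Big(\int\zeta_i\,\Gamma f_i\Big)_{i\le k}\Big).
\]
This operator is bounded, because $V_i$ vanishes at the logarithmic singularities of $\ell_if$. We have $L_\lambda=L+N\log\lambda$, where $L$ and $N$ do not depend on $\lambda$. The first $k$ components of $Nv$ are $-b_i(f)V_i$, and the others are zero.

\begin{lemma}\label{linear}
$L_\lambda$ is invertible, and $\|L_\lambda^{-1}\|\le C|\log\lambda|$.
\end{lemma}

\begin{proof}
The maps $f_i\mapsto V_i\Gamma f_i$ and $f_{k+1}\mapsto V_{k+1}\G f_{k+1}$ are compact, by Lemma \ref{pot} and the Arzel\`a--Ascoli theorem. So $L$ is a compact perturbation of the identity.

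\smallskip\noindent{\bf Step 1.} \emph{If $Lv$ lies in the range of $N$, then $m(f_i)=0$ and $c_i=0$ for all $i\le k$. In particular, $Nv=0$.}

For $i\le k$ the assumption gives
\[
f_i=V_i\big(\Gamma f_i+a_i(f)\log|y|+\text{constant}\big)+c_i\cdot\zeta_i,\qquad \int\zeta_i\,\Gamma f_i=0.
\]
The form $a_i$ involves only the masses $m(f_j)$ with $j<i$. So the claim follows from Lemma \ref{ode}, applied for $i=1,\dots,k$ in turn.

\smallskip\noindent{\bf Step 2.} \emph{If $Lv=0$, then $v=0$.}

By Step 1, the equations for the residual reduce to $f_{k+1}=V_{k+1}(\G f_{k+1}+s)$ and $m(f_{k+1})=0$. Eliminating $s$, we see that $\G f_{k+1}$ solves \eqref{zlin}. Hence $f_{k+1}=0$ and $s=0$. Now let $i\le k$, and suppose that $f_j=0$ for all $j>i$. All the masses vanish, so $a_i(f)=\kappa_i(f)=0$, and Lemma \ref{ode} gives $f_i=0$.

\smallskip
By Step 2 and the Fredholm alternative, $L$ is invertible. In case (P), $L$ depends continuously on $\bxi$ in the operator norm, so $\|L^{-1}\|\le C$ on compact sets. Step 1 says that $NL^{-1}N=0$. This gives \eqref{inverse}, as one checks by multiplying out.
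\end{proof}

\subsection{The nonlinear problem}
We look for $u\in C(\overline\Omega)$, $\mu>0$ and $c\in(\R^2)^k$ such that
\begin{equation}\label{proj}
\begin{cases}
-\Delta u=\mu e^u-\lambda e^{-u}+\sum_{i\le k}\beta_i\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\\[2pt]
\mu\int_\Omega e^u=\rho^+,\qquad \int\zeta_i(y)\,u(\xi_i+\e_iy)\,dy=0\quad(i\le k),
\end{cases}
\end{equation}
where $\beta_i(x):=\sigma_i\e_i^{-2}c_i\cdot\zeta_i(y)$. Such a $u$ is smooth. If $c=0$, it solves \eqref{sg} with $\rho^-=\lambda\int_\Omega e^{-u}$.

Given $v=(f,s,c)\in Z$, put $u=W+Uf$ and $\mu=\mu_0e^s$, and define the smooth map $F:Z\to Z$ by
\[
F(v):=\Big(\big(V_i+f_i-E_ie^{\sigma_iUf+s_i}-c_i\cdot\zeta_i\big)_{i\le k+1},\ \ \sum_{\sigma_i=1}m(f_i),\ \ \Big(\sigma_i\int\zeta_iu\,dy\Big)_{i\le k}\Big).
\]
If $F(v)=0$, then $(u,\mu,c)$ solves \eqref{proj}. Indeed, $-\Delta u=\sum_i\sigma_i\e_i^{-2}(V_i+f_i)$, and the sets $A_i$ of each sign partition $\Omega$. This gives the differential equation. Since $\int\zeta_i=0$, it also gives
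\begin{equation}\label{total}
\mu\int_\Omega e^u=\sum_{\sigma_i=1}m(V_i+f_i),\qquad \lambda\int_\Omega e^{-u}=\sum_{\sigma_i=-1}m(V_i+f_i),
\end{equation}
and the first sum is $\rho^+$ by \eqref{masses}. Conversely, every solution of \eqref{proj} comes from a zero of $F$, namely
\begin{equation}\label{converse}
s=\log(\mu/\mu_0),\qquad f_i=E_ie^{\sigma_i(u-W)+s_i}+c_i\cdot\zeta_i-V_i .
\end{equation}

\begin{proposition}\label{glue}
For small $\lambda$, problem \eqref{proj} has exactly one solution with
\begin{equation}\label{close}
\|u-W\|_\infty+|\log(\mu/\mu_0)|+|c|<\lambda^{\tau/2}.
\end{equation}
The derivative $F'$ is invertible at the corresponding zero of $F$. As $\lambda\to0$, we have $\lambda\int_\Omega e^{-u}\to\sum_{\sigma_i=-1}m(V_i)$ and, with $\delta_i:=d_i\e_i$,
\begin{equation}\label{profile}
u-z-\sum_{i=1}^k\sigma_i\Big(\log\frac1{(\delta_i^{\alpha_i}+|x-\xi_i|^{\alpha_i})^2}+4\pi\alpha_iH(x,\xi_i)\Big)\to0
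\end{equation}
in $H^1(\Omega)$ and uniformly.
\end{proposition}

\begin{proof}
On the support of $\zeta_i$ we have $x\in A_i$ and, by \eqref{tails}, $\eta_i=O(\lambda^\tau)$. Also, $\ell_if-\Gamma f_i$ is radial. So Lemma \ref{expansion} gives
\begin{equation}\label{orth}
\sigma_i\int\zeta_i\,Uf\,dy=\int\zeta_i\,\Gamma f_i+O(\lambda^\tau\|f\|)\qquad(f\in Y).
\end{equation}
Taking $f=V$, for which $\Gamma V_i$ is radial, and using \eqref{err}, we get $\|F(0)\|\le C\lambda^\tau$.

Next we show that
\begin{equation}\label{derivative}
\|F'(v)-L_\lambda\|\le C\lambda^{\tau/4}|\log\lambda|^2\qquad\text{if }\|v\|\le\lambda^{\tau/4}.
\end{equation}
Apply $L_\lambda-F'(v)$ to a unit vector $(f',s',c')$. The mass component is zero, and the last $k$ components are estimated by \eqref{orth}. The $i$-th density component equals
\[
\big(E_ie^{\sigma_iUf+s_i}-\one_iV_i\big)(\sigma_iUf'+s_i')+\one_iV_i\,(\sigma_iUf'-\ell_if')-(1-\one_i)V_i\,(\ell_if'+s_i').
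\]
The first term has norm $O(\lambda^{\tau/4}|\log\lambda|^2)$, by \eqref{Ubound} and \eqref{err}. The second is $O(V_i\eta_i)$, by Lemma \ref{expansion}. In the third, $|\ell_if'|\le C(|\log\lambda|+|\log|y||)$. Thus \eqref{tails} completes the proof of \eqref{derivative}.

By Lemma \ref{linear} and \eqref{derivative}, the map $T(v)=v-L_\lambda^{-1}F(v)$ satisfies $\|T'\|\le\frac12$ on the ball $\|v\|\le\lambda^{\tau/4}$, and $\|T(0)\|\le C\lambda^\tau|\log\lambda|$. So $F$ has exactly one zero $v$ in this ball, $F'(v)$ is invertible, and $\|v\|\le C\lambda^\tau|\log\lambda|$. By \eqref{Ubound}, the resulting solution satisfies \eqref{close}. Conversely, for any solution satisfying \eqref{close}, the zero \eqref{converse} has norm $O(\lambda^{\tau/2})$. It therefore lies in the ball and coincides with $v$.

The limit of $\lambda\int_\Omega e^{-u}$ follows from \eqref{total}. Moreover,
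\[
\int_\Omega|\nabla(u-W)|^2\le\|Uf\|_\infty\|\Delta Uf\|_{L^1(\Omega)}\le C|\log\lambda|\,\|f\|^2\to0.
\]
Finally, $U_{k+1}V_{k+1}=z$. For $i\le k$, $U_iV_i$ differs from the $i$-th bracket in \eqref{profile} by the harmonic function with boundary values $2\log(1+\delta_i^{\alpha_i}|x-\xi_i|^{-\alpha_i})$. These tend to $0$ in $C^1(\partial\Omega)$, and \eqref{profile} follows.
\end{proof}

\section{Partial blow up}\label{sec4}

In this section we are in case (P). We write $\e=\lambda^{1/2}$ and $\zeta=\chi(|y|)\,y/|y|$ for the common values of $\e_i$ and $\zeta_i$, $i\le k$. Let $u_\bxi$ be given by Proposition \ref{glue}, for $\bxi$ in an open set with compact closure in $\mathcal F_k\Omega$. The reduced energy is
\[
\tilde J(\bxi):=J(u_\bxi),\qquad J(u):=\frac12\int_\Omega|\nabla u|^2-\rho^+\log\int_\Omega e^u-\lambda\int_\Omega e^{-u}.
\]

\begin{lemma}\label{reduction}
For small $\lambda$, the function $\tilde J$ is of class $C^1$, and
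\begin{equation}\label{grad}
\nabla_{\xi_i}\tilde J=-\int_\Omega\beta_i\nabla u_\bxi .
\end{equation}
At a critical point of $\tilde J$ we have $c=0$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and $\bar\bxi$. In the map $F$ built at $\bar\bxi$, replace each $\zeta_i$ by $\zeta(\cdot-(\xi_i-\bar\xi_i)/\e)$ and change nothing else. The new map is smooth in $(v,\bxi)$, and its zeros give solutions of problem \eqref{proj} with centers $\bxi$. Since $F'$ is invertible, the implicit function theorem yields a branch of such solutions through $u_{\bar\bxi}$, of class $C^1$ with values in $C^1(\overline\Omega)$. The branch satisfies the strict inequality \eqref{close} for $\bxi$ near $\bar\bxi$, because $W$ and $\mu_0$ are continuous in $\bxi$. Hence it coincides with $u_\bxi$.

By \eqref{proj}, $J'(u_\bxi)\psi=\sum_j\int_\Omega\beta_j\psi$ for $\psi\in H^1_0(\Omega)$. Differentiate the constraints $\int\zeta(y)u_\bxi(\xi_j+\e y)\,dy=0$ with respect to $\xi_i$. This gives $\int_\Omega\beta_j\nabla_{\xi_i}u_\bxi=0$ for $j\ne i$, and $\int_\Omega\beta_i\nabla_{\xi_i}u_\bxi=-\int_\Omega\beta_i\nabla u_\bxi$. We obtain \eqref{grad}.

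At a critical point, \eqref{grad} reads $\int(c_i\cdot\zeta)\nabla w\,dy=0$, where $w(y)=u_\bxi(\xi_i+\e y)$. By Lemma \ref{expansion} and \eqref{close}, $w=2\log(d_i^2+|y|^2)+\text{constant}+o(1)$ uniformly on the support of $\zeta$. Integration by parts then shows that
\[
\int\zeta\otimes\nabla w\,dy=\int\zeta\otimes\frac{4y}{d_i^2+|y|^2}\,dy+o(1).
\]
The last integral is a positive multiple of the identity matrix, so $c_i=0$.
\end{proof}

\begin{proposition}\label{gradient}
As $\lambda\to0$, $\nabla\tilde J\to\nabla\Lambda$ uniformly in $\bxi$.
\end{proposition}

\begin{proof}
Let $B=B_r(\xi_i)$, with $r$ small and fixed, and let $\nu$ be its outer normal. Write $u=u_\bxi$. In $B$ we have $-\beta_i=\Delta u+\mu e^u-\lambda e^{-u}$. So \eqref{grad} and the divergence theorem give the exact identity
\begin{equation}\label{poho}
\nabla_{\xi_i}\tilde J=\int_{\partial B}\Big(\partial_\nu u\,\nabla u-\frac12|\nabla u|^2\nu+(\mu e^u+\lambda e^{-u})\,\nu\Big).
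\end{equation}
Set $u_*:=z+\log h$. Away from the centers, $\Delta u_*+\mu_0e^{u_*}=0$, and $u-u_*\to0$ uniformly by \eqref{profile}. Since $\mu-\mu_0\to0$, also $\Delta(u-u_*)\to0$ there. By interior estimates, $u-u_*\to0$ in $C^1$ near $\partial B$. Hence \eqref{poho} converges, uniformly in $\bxi$, to
\[
P_i:=\int_{\partial B}\Big(\partial_\nu u_*\nabla u_*-\frac12|\nabla u_*|^2\nu+\mu_0e^{u_*}\nu\Big).
\]
By the divergence theorem on annuli, $P_i$ does not depend on $r$. Write
\[
u_*=4\log|x-\xi_i|-\gamma_i,\qquad \gamma_i:=8\pi H(\cdot,\xi_i)+8\pi\sum_{j\ne i}G(\cdot,\xi_j)-z .
\]
The integrand of $P_i$ is then $8r^{-2}\nu-4r^{-1}\nabla\gamma_i+O(1)$. Letting $r\to0$, we find $P_i=-8\pi\nabla\gamma_i(\xi_i)$.

On the other hand, $z$ is a critical point of $I_\bxi$. So, as in \cite{DPR1}, only $h$ contributes to the derivative
\[
\nabla_{\xi_i}\big[I_\bxi(z(\cdot,\bxi))\big]=8\pi\int_\Omega V_{k+1}(x)\,\nabla_{\xi_i}G(x,\xi_i)\,dx=8\pi\nabla z(\xi_i).
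\]
By \eqref{Lambda} and the symmetry of $G$ and $H$, $\nabla_{\xi_i}\Lambda=-8\pi\nabla\gamma_i(\xi_i)=P_i$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmP}.}
Let $\mathcal U$ be a finite union of small balls centered on $\mathcal K$ and covering it. Subtract from $\tilde J$ a suitable constant, depending on $\lambda$, on each component of $\mathcal U$. By Proposition \ref{gradient}, the resulting function tends to $\Lambda$ in $C^1(\mathcal U)$. By stability, $\tilde J$ has a critical point in $\mathcal U$ for all small $\lambda$. The balls can be taken arbitrarily small, so we may choose critical points $\bxi(\lambda)$ with $d(\bxi(\lambda),\mathcal K)\to0$. By Lemma \ref{reduction}, $u_\lambda:=u_{\bxi(\lambda)}$ solves \eqref{sg} with $\rho^-_\lambda=\lambda\int_\Omega e^{-u_\lambda}$. Assertions 1 and 2 follow from Proposition \ref{glue} and \eqref{masses}.\qed

\begin{remark}\label{necessary}
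Let $u_n$ be any solutions of \eqref{sg}, with $\rho^+$ fixed and $\rho^-_n$ bounded, which have the $H^1$ asymptotics of Theorem \ref{thmP} with $\delta_i\to0$ and $\bxi_n\to\bxi\in\mathcal F_k\Omega$. By the Moser--Trudinger inequality, $e^{u_n}\to he^z$ in every $L^p$, and $e^{-u_n}$ is bounded in every $L^p$ away from the centers. By Fatou's lemma, $\int_\Omega e^{-u_n}\to\infty$. Hence $u_n\to u_*$ in $C^1_{\rm loc}$ away from the centers. For exact solutions the integral in \eqref{poho} vanishes, so $P_i=0$ for all $i$. Thus $\bxi$ is a critical point of \eqref{Lambda}.
\end{remark}

\section{Asymmetric blow up}\label{sec5}

\noindent{\bf Proof of Theorem \ref{thmA}.}
Let $(u,\mu,c)$ be given by Proposition \ref{glue} in case (A). Since $\Omega=-\Omega$ and $z$ is unique, $z$ and $W$ are even functions. Each $\zeta_i$ is odd, because $\alpha_i/2=2i-1$ is odd. Therefore $(u(-\,\cdot),\mu,-c)$ also satisfies \eqref{proj} and \eqref{close}. By uniqueness, $c=0$. So $u_\lambda:=u$ solves \eqref{sg} with $\rho^-_\lambda=\lambda\int_\Omega e^{-u}$, and assertions 1 and 2 follow from Proposition \ref{glue} and \eqref{masses}.\qed

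\begin{remark}
The residual can be read off from the construction. We have $\mu e^u=\sum_{\sigma_i=1}\e_i^{-2}(V_i+f_i)(x/\e_i)$ with $\|f\|\to0$. So $\mu e^u$ converges to a Dirac mass of weight $4\pi k(k-1)$ at the origin plus $r_+=V_{k+1}$, whose integral is $\rho_0$.
\end{remark}

\end{document}
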